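\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\bR{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cP{\mathcal{P}}

\begin{document}

\title[Determining forms by the contraction principle]
{Determining forms for the 2D Navier-Stokes equations by the contraction principle -- the general interpolants case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Foias, Jolly, Kravchenko and Titi constructed an ordinary differential equation in a space of trajectories, called a {\it determining form}, whose solutions converge to steady states and whose steady states correspond one-to-one to the trajectories on the global attractor of the 2D Navier-Stokes equations. We give a short proof of their theorem, for the same interpolants and the whole range of their parameters. The observation is that, under their hypotheses, the feedback-controlled equation behind the construction is a small data problem. One linear estimate, one bilinear estimate and the contraction principle then give its bounded solution, the time derivative of that solution, and the Lipschitz dependence of both on the data. No Galerkin approximation or compactness argument is needed, and the Lipschitz constants are polynomial rather than exponential in the size of the data.
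\end{abstract}
\maketitle

\section{Introduction}

The global attractor $\cA$ of the 2D Navier-Stokes equations (NSE) has finite dimension \cite{CF88,T97}. Its trajectories can be told apart by finitely many Fourier modes, as was found in \cite{FP}, and also by finitely many nodal values or local averages. Foias, Jolly, Kravchenko and Titi used such determining parameters to describe $\cA$ by an ordinary differential equation (ODE) with a Lipschitz vector field, without appeal to an inertial manifold. The phase space of this {\it determining form} consists of trajectories. In their first construction \cite{FJKT1} the trajectories on $\cA$ appear as traveling waves. In the second \cite{FJKT2}, which allows general interpolants $J$, they appear as steady states. The second construction has been carried over to other equations (see, e.g., \cite{CJT,JMST,JST}). Its main theorem, \cite[Theorem 3.5]{FJKT2}, is the subject of this paper.

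The difficulty of that theorem lies in a map $W$. It sends a coarse trajectory $v$ to the bounded solution $w$, defined for all real times, of the NSE with the feedback term $-\mu(Jw-v)$ of \cite{AOT,ATi}. Nodal values are not controlled by the $H^1$ norm, so $W$ has to be Lipschitz with values in $H^2$, uniformly in time. In \cite{FJKT2} the map is built from Galerkin approximations, by two compactness and diagonal arguments. Its Lipschitz property comes at the end of a chain of eight estimates: five for $w$ and $w'$, and three for differences of solutions. The simplest construction known to us is that of Biswas, Foias, Mondaini and Titi \cite[Proposition 3.1]{BFMT}, which needs no assumption on $v'$. It still relies on the Galerkin procedure of \cite{FJKT2} and on the logarithmic inequalities of \cite{BG,Titi}, and it controls the $H^2$ norm only in the mean over time intervals.

We proceed differently. Let $K$ measure the size of the data. The damping by $\mu$ gains a factor $\mu^{-1/2}$ on the nonlinear term, while the failure of the embedding $H^1\subset L^\infty$ costs a factor $(\log\mu)^{1/2}$. The hypothesis $\mu\gtrsim K^2\log K$ of \cite{FJKT2} therefore says that the nonlinear term is a small perturbation, and $W(v)$ can be obtained from the contraction principle. We run the contraction in a space that controls $w$ and $w'$ together. By the product rule this requires no further estimate, and the uniform $H^2$ bound then follows from the fundamental theorem of calculus.

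The ingredients have earlier sources. The fixed point scheme is the classical one for small solutions \cite{FK}, set on the whole time axis as in the Lyapunov-Perron method. The energy inequality in Lemma \ref{linear} is that of \cite[Section 5.1]{FJKT2}, and our space $Y$ is that of \cite{BFMT} with an equivalent norm. Lemma \ref{sup} is a quadratic form of the Br\'ezis-Gallouet inequality \cite{BG} (compare \cite[Lemma 2.5]{FJKT2}). The reduction of the determining form to a scalar ODE is due to Foias, Jolly, Lithio and Titi \cite{FJLT}. For the initial value problem with feedback, an approach through evolution equations that also avoids Galerkin approximation is developed in \cite{DHPZ}. What we add is the treatment of $W$ as a small data problem, in a norm that yields the required bounds at once.

Section \ref{Setting} contains the notation and the textbook facts on which the paper relies. In section \ref{Results} we state the results and deduce the main theorem from the properties of $W$. These properties are proved in section \ref{ProofW}. In section \ref{ProofAtt} the same two estimates give the bound on $J\cA$ which \cite{FJKT2} takes from time analyticity estimates.

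\section{Functional Setting and the Navier-Stokes Equations}\label{Setting}

We work with periodic vector fields of zero mean on $\Omega=[0,L]^2$, and write $\dot H^k$ for the Sobolev spaces of such fields. Let $(\cdot,\cdot)$ and $|\cdot|$ be the inner product and norm of $L^2$, and put $\|u\|=|\nabla u|$. The divergence-free fields in $\dot H^0$, $\dot H^1$ and $\dot H^2$ form the spaces $H$, $V$ and $D(A)$, where $A=-\Delta$. The orthogonal projector $\cP$ onto $H$ commutes with derivatives. With $B(u,w)=\cP((u\cdot\nabla)w)$ and a time independent force $f\in H$, the NSE are $u'+\nu Au+B(u,u)=f$. A prime denotes the derivative with respect to the time $s$.

Let $\kappa_0=2\pi/L$, and let $G=|f|/(\nu^2\kappa_0^2)$ be the Grashof number. We measure length in units of $\kappa_0^{-1}$ and time in units of $(\nu\kappa_0^2)^{-1}$. Thus, without loss of generality, $\nu=\kappa_0=1$, $|f|=G$, and the NSE read
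\begin{equation}\label{NSE}
u'+Au+B(u,u)=f .
\end{equation}
The norms and parameters of \cite{FJKT2} become those used below under this scaling.

By a {\it solution} of an evolution equation we always mean a function $w\in L^2_{\rm loc}(\bR;D(A))$ with $w'\in L^2_{\rm loc}(\bR;H)$. Such a function is continuous in $V$, and $\frac{d}{ds}\|w\|^2=2(w',Aw)$. We call it {\it bounded} if $\sup\|w\|<\infty$. All suprema are over $s\in\bR$. We recall that
\begin{equation}\label{ortho}
(B(w,w),Aw)=0,\qquad w\in D(A),
\end{equation}
and that the trajectories on the global attractor $\cA$ are exactly the bounded solutions of \eqref{NSE} (see \cite{CF88,T97}).

Two more classical facts are used in section \ref{ProofAtt} only. Every trajectory $u$ on $\cA$ satisfies $\sup\|u\|\le G$. It is also smooth in time with values in $D(A)$, and each of its time derivatives is bounded in $D(A)$ (see \cite[Chapter 12]{CF88}, \cite[Section 7]{T95}). We need no estimate for these derivatives.

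\begin{lemma}\label{sup}
For every $\phi\in D(A)$ and $M>0$,
\[
\|\phi\|_{L^\infty}^2\le\frac{2+\log(1+M)}{\pi^2}\left(\|\phi\|^2+\frac{|A\phi|^2}{M}\right).
\]
\end{lemma}

\begin{proof}
Write $\phi=\sum_{k\ne0}\hat\phi_ke^{ik\cdot x}$ and $m_k=|k|^2(1+|k|^2/M)$. By Parseval's identity the expression in parentheses equals $4\pi^2\sum m_k|\hat\phi_k|^2$. By the Cauchy-Schwarz inequality, $\|\phi\|_{L^\infty}^2\le\sum m_k^{-1}\sum m_k|\hat\phi_k|^2$. There are $8n$ lattice points with $\max(|k_1|,|k_2|)=n$, so
\[
\sum_{k\ne0}\frac1{m_k}\le\sum_{n\ge1}\frac{8}{n(1+n^2/M)}
\le 8+\int_1^\infty\frac{8\,dx}{x(1+x^2/M)}=8+4\log(1+M).\qedhere
\]
\end{proof}

\section{Determining form and statements of main results}\label{Results}

\subsection{Interpolant operators}
Fix $h>0$ and a linear operator $J:\dot H^2\to\dot H^1$ of finite rank such that, for all $\phi\in\dot H^2$,
\begin{align}
|J\phi-\phi|&\le c_1h\|\phi\|+c_2h^2|\Delta\phi|,\label{J1}\\
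\|J\phi-\phi\|&\le\tilde c_1\|\phi\|+\tilde c_2h|\Delta\phi|.\label{J2}
\end{align}
This class contains the interpolants of \cite{FJKT2}, among them those based on Fourier modes, volume elements and nodal values. The letter $c$ denotes constants that depend at most on the positive numbers $c_1,c_2,\tilde c_1,\tilde c_2$.

\subsection{Determining form}
The phase space is $X=C^1_b(\bR;J\dot H^2)$, with
\[
\|v\|_{X,0}=\sup\|v\|,\qquad \|v\|_X=\|v\|_{X,0}+\|v'\|_{X,0}.
\]
We write $\cB^r_X(v)$ for its open ball with center $v$ and radius $r$. To each $v\in X$ we associate the equation
\begin{equation}\label{www}
w'+Aw+B(w,w)=f-\mu\cP(Jw-v).
\end{equation}
Given $\rho>0$, we require that the positive numbers $K$, $\mu$ and $h$ satisfy
\begin{gather}
K^2\ge 2\rho^2+G^2/\mu+1,\label{Kcond}\\
\mu\ge 10K^2\big(2+\log(1+2\mu)\big),\label{mucond}\\
\mu h^2(c_1^2+c_2)\le 1/4.\label{hcond}
\end{gather}
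In particular $K\ge1$, $\mu\ge20$ and $h\sqrt\mu\le c$.

These conditions follow from those of \cite[Theorem 3.2]{FJKT2}. There one assumes \eqref{Kcond}, \eqref{hcond} with strict inequality, and
\begin{equation}\label{theirs}
c_4K^2\log(c_5K^2)<\mu<2c_4K^2\log(c_5K^2),
\end{equation}
with certain constants $c_4\ge80$ and $c_5\ge\sqrt8$. To deduce \eqref{mucond}, put $\lambda=\log(\sqrt8K^2)>1$ and $\mu_0=80K^2\lambda<\mu$. Then $1+2\mu_0\le161K^2\lambda\le e^{5+\lambda}\lambda$, so
\[
2+\log(1+2\mu_0)\le7+\lambda+\log\lambda\le8\lambda .
\]
Hence \eqref{mucond} holds for $\mu_0$. It holds for all larger $\mu$ because $(2+\log(1+2\mu))/\mu$ is decreasing.

\begin{theorem}\label{W}
Assume \eqref{Kcond}--\eqref{hcond}. For every $v\in X$ with $\|v\|_X\le\rho$, equation \eqref{www} has exactly one bounded solution $w=W(v)$. It lies in $C^1_b(\bR;V)\cap C_b(\bR;D(A))$ and has the following properties.

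(i) $\sup\|w\|\le K$, \ $\sup\|w'\|\le2K$, \ and $\sup|Aw|\le2K\sqrt{2\mu}$.

(ii) If $\|v_1\|_X,\|v_2\|_X\le\rho$, $\gamma=v_1-v_2$ and $\delta=W(v_1)-W(v_2)$, then
\[
\sup\|\delta\|+\sup\|\delta'\|\le4\|\gamma\|_X,\qquad \sup|A\delta|\le4\sqrt{2\mu}\,\|\gamma\|_X .
\]

(iii) Moreover $w\in C^1_b(\bR;D(A))$, with
\[
\sup|Aw'|\le c\sqrt\mu\,K^2,\qquad \sup|A\delta'|\le c\sqrt\mu\,K\|\gamma\|_X .
\]
If $f\in V$, then also $\sup|A^{3/2}w|\le\|f\|+c\mu K^2$.
\end{theorem}

The proof is in section \ref{ProofW}. Under \eqref{theirs} these bounds are polynomial in $K$. They imply those of \cite[Theorem 3.2 and Corollary 3.3]{FJKT2}, which are of size $c\exp(cK^2\log K)$. Part (iii) is not needed for the main theorem, and is included so that no estimate stated there is lost.

The next statement, proved in section \ref{ProofAtt}, serves only to choose $\rho$. Its condition on $h$ follows from \eqref{mucond} and \eqref{hcond}.

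\begin{proposition}\label{Att}
Let $G\ge1$ and $h^2(c_1^2+c_2)\le1$. There is a constant $c^*$, depending only on $c_1,c_2,\tilde c_1,\tilde c_2$, such that every trajectory $u$ on $\cA$ satisfies $Ju\in X$ and $\|Ju\|_X\le c^*G^7$.
\end{proposition}

Fix a steady state $u^*$ of \eqref{NSE}. The determining form of \cite{FJKT2} is
\begin{equation}\label{form}
\frac{dv}{dt}=F(v)=-E(v)^2\,(v-Ju^*),\qquad E(v)=\|v-JW(v)\|_{X,0}.
\end{equation}
The following theorem contains \cite[Theorem 3.5]{FJKT2}.

\begin{theorem}\label{MainThm}
Let $R>0$ be such that $\|Ju\|_X\le R$ for all trajectories $u$ on $\cA$; for $G\ge1$ one may take $R=c^*G^7$. Assume \eqref{Kcond}--\eqref{hcond} with $\rho=4R$. Then:

(i) $F:\cB^\rho_X(0)\to X$ is Lipschitz. Thus \eqref{form} is an ODE in $X$, with a unique local solution for each initial value in $\cB^\rho_X(0)$.

(ii) The ball $\cB^{3R}_X(Ju^*)\subset\cB^\rho_X(0)$ is forward invariant, and the solutions that start in it exist for all $t\ge0$.

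(iii) Along each of these solutions $\|v(t)-Ju^*\|_X$ is nonincreasing, and $v(t)$ converges in $X$, as $t\to\infty$, to a steady state of \eqref{form}.

(iv) The map $u\mapsto Ju$ is a bijection from the trajectories on $\cA$ onto the steady states of \eqref{form} in $\cB^\rho_X(0)$. Its inverse is $W$.
\end{theorem}

\begin{proof}
(i) By \eqref{J2} and Theorem \ref{W}, $E$ is finite on $\cB^\rho_X(0)$ and
\[
\|JW(v_1)-JW(v_2)\|_{X,0}\le4\big(1+\tilde c_1+\tilde c_2h\sqrt{2\mu}\big)\|v_1-v_2\|_X\le c\|v_1-v_2\|_X .
\]
So $E$ is Lipschitz, hence bounded, on this ball, and $F$ is a product of bounded Lipschitz functions.

(ii) and (iii). The inclusion of the balls follows from $\|Ju^*\|_X\le R$. Let $v_0\in\cB^{3R}_X(Ju^*)$. As in \cite{FJLT}, put $v_\theta=Ju^*+\theta(v_0-Ju^*)$ for $0<\theta\le1$, with the value $Ju^*$ at $\theta=0$, and consider
\[
\frac{d\theta}{dt}=-\theta E(v_\theta)^2,\qquad\theta(0)=1 .
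\]
The right-hand side is Lipschitz and nonpositive on $[0,1]$, and vanishes at $0$. Therefore $\theta(t)$ exists for all $t\ge0$, stays in $(0,1]$, is nonincreasing, and converges to a zero of the right-hand side. The function $v(t)=v_{\theta(t)}$ solves \eqref{form}, and by (i) it is the only solution with $v(0)=v_0$. Its distance to $Ju^*$ is $\theta(t)\|v_0-Ju^*\|_X$, and its limit is a zero of $F$.

(iv) Let $u$ be a trajectory on $\cA$. Then $Ju\in\cB^\rho_X(0)$, and $u$ is a bounded solution of \eqref{www} with $v=Ju$. By uniqueness $W(Ju)=u$, so $E(Ju)=0$ and $F(Ju)=0$. Conversely, if $F(v)=0$, then either $v=Ju^*$ or $v=JW(v)$. In the second case the feedback term in \eqref{www} vanishes. Then $W(v)$ is a bounded solution of \eqref{NSE}, that is, a trajectory on $\cA$.
\end{proof}

\section{Proof of Theorem \ref{W}}\label{ProofW}

For a function $g$ of time with values in $L^2$, let
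\[
[g]=\sup_{s\in\bR}\left(\int_{-\infty}^se^{-\mu(s-\sigma)}|g(\sigma)|^2\,d\sigma\right)^{1/2},
\qquad\text{so that}\quad [g]\le\frac{\sup|g|}{\sqrt\mu}.
\]
Let $Y$ be the space of $w\in C_b(\bR;V)$ with $[Aw]<\infty$, and $Y^1$ the space of $w\in Y$ with $w'\in Y$. They are Banach spaces with the norms
\[
\|w\|_Y=\max\Big\{\sup\|w\|,\ \frac{[Aw]}{\sqrt2}\Big\},\qquad\|w\|_{Y^1}=\|w\|_Y+\|w'\|_Y .
\]
If $w\in Y^1$, then $w$ is continuous in $D(A)$. Integrating the $\sigma$-derivative of $e^{-\mu(s-\sigma)}|Aw(\sigma)|^2$ over $(-\infty,s)$ gives $|Aw(s)|^2\le\mu[Aw]^2+2[Aw][Aw']$. Since $\mu\ge1$, it follows that
\begin{equation}\label{embed}
\sup|Aw|^2\le2\mu\|w\|_Y^2+4\|w\|_Y\|w'\|_Y\le2\mu\|w\|_{Y^1}^2 .
\end{equation}

\subsection{Bound for the linear equation}
The finite rank of $J$ plays no role here. In particular $J$ may be the identity $I$, for which $c_1=c_2=0$.

\begin{lemma}\label{linear}
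Assume \eqref{J1} and \eqref{hcond}. Let $g:\bR\to H$ with $[g]<\infty$, and let $v\in C_b(\bR;\dot H^1)$. Then
\begin{equation}\label{lin}
w'+Aw+\mu\cP Jw=g+\mu\cP v
\end{equation}
has exactly one bounded solution $w=S(g,v)$, and
\begin{equation}\label{linY}
\|w\|_Y^2\le[g]^2+2\sup\|v\|^2 .
\end{equation}
If also $[g']<\infty$ and $v\in X$, then $w'=S(g',v')$, and consequently
\begin{equation}\label{linY1}
\|w\|_{Y^1}\le[g]+[g']+\sqrt2\,\|v\|_X .
\end{equation}
\end{lemma}

\begin{proof}
Let $w$ be a bounded solution. By \eqref{J1}, Young's inequality and \eqref{hcond},
\[
\mu|(Jw-w,Aw)|\le\frac\mu4\|w\|^2+\mu h^2(c_1^2+c_2)|Aw|^2\le\frac14\big(\mu\|w\|^2+|Aw|^2\big).
\]
The inner product of \eqref{lin} with $2Aw$ therefore gives
\begin{align*}
\frac{d}{ds}\|w\|^2+\frac32\big(\mu\|w\|^2+|Aw|^2\big)&\le2|g||Aw|+2\mu\|v\|\|w\|\\
&\le|g|^2+|Aw|^2+2\mu\|v\|^2+\frac\mu2\|w\|^2 .
\end{align*}
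We absorb the terms in $w$, multiply by $e^{\mu s}$, and integrate from $-\infty$ to obtain
\begin{equation}\label{energy}
\|w(s)\|^2+\frac12\int_{-\infty}^se^{-\mu(s-\sigma)}|Aw|^2\,d\sigma
\le\int_{-\infty}^se^{-\mu(s-\sigma)}\big(|g|^2+2\mu\|v\|^2\big)\,d\sigma .
\end{equation}
This proves \eqref{linY}, and with it uniqueness.

For existence, first let $J=I$ and $v=0$, and put
\[
Tg(s)=\int_0^\infty e^{-\tau(A+\mu)}g(s-\tau)\,d\tau .
\]
Each component of $Tg$ in an eigenbasis of $A$ is a bounded solution for the corresponding component of $g$. Summing \eqref{energy} over the components shows that $Tg$ is a bounded solution, with $\|Tg\|_Y\le[g]$. In general, \eqref{lin} can be written as $w-\mu T\cP(w-Jw)=T(g+\mu\cP v)$. By \eqref{J1} and \eqref{hcond},
\[
\mu[w-Jw]\le\big(c_1h\sqrt\mu+\sqrt2\,c_2h^2\mu\big)\|w\|_Y\le\Big(\frac12+\frac{\sqrt2}{4}\Big)\|w\|_Y .
\]
The last constant is less than $1$, so a Neumann series solves this equation in $Y$.

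Finally, let $z=S(g',v')$. For each $\tau$, the functions $w(\cdot+\tau)-w$ and $\int_0^\tau z(\cdot+\sigma)\,d\sigma$ are bounded solutions of \eqref{lin} with the same right-hand side. They coincide, so $w'=z$.
\end{proof}

\subsection{Bound for the nonlinear term}

\begin{lemma}\label{bilinear}
Assume \eqref{mucond}. Then, for $u,w$ in $Y$ and in $Y^1$ respectively,
\[
[B(u,w)]\le\frac{\|u\|_Y\|w\|_Y}{7K},\qquad
[B(u,w)]+[B(u,w)']\le\frac{\|u\|_{Y^1}\|w\|_{Y^1}}{7K}.
\]
\end{lemma}

\begin{proof}
Let $\ell=\pi^{-2}(2+\log(1+2\mu))$. From $|B(u,w)|\le\|u\|_{L^\infty}\|w\|$ and Lemma \ref{sup} with $M=2\mu$,
\[
[B(u,w)]^2\le\ell\left(\frac{\sup\|u\|^2}{\mu}+\frac{[Au]^2}{2\mu}\right)\sup\|w\|^2
\le\frac{2\ell}{\mu}\|u\|_Y^2\|w\|_Y^2 .
\]
By \eqref{mucond}, $2\ell/\mu\le1/(5\pi^2K^2)\le1/(49K^2)$. This is the first inequality. The second follows from it, since $B(u,w)'=B(u',w)+B(u,w')$.
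\end{proof}

\subsection{Existence, Lipschitz property and uniqueness of $w$}\label{fixed}
For $\|v\|_X\le\rho$, define
\[
\Phi_v(w)=S\big(f-B(w,w),v\big)
\]
on the closed ball $\|w\|_{Y^1}\le2K$. Its fixed points are bounded solutions of \eqref{www}. By \eqref{linY1}, Lemma \ref{bilinear} and \eqref{Kcond},
\[
\|\Phi_v(w)\|_{Y^1}\le\frac{G}{\sqrt\mu}+\sqrt2\,\rho+\frac{(2K)^2}{7K}\le\Big(\sqrt2+\frac47\Big)K<2K .
\]
Since $B(w_1,w_1)-B(w_2,w_2)=B(w_1-w_2,w_1)+B(w_2,w_1-w_2)$, the same estimates give
\begin{equation}\label{contr}
\|\Phi_{v_1}(w_1)-\Phi_{v_2}(w_2)\|_{Y^1}\le\frac47\|w_1-w_2\|_{Y^1}+\sqrt2\,\|v_1-v_2\|_X .
\end{equation}
Thus $\Phi_v$ is a contraction of the ball. Let $W(v)$ be its fixed point. Then, using \eqref{contr} once more,
\begin{equation}\label{key}
\|W(v)\|_{Y^1}\le2K,\qquad\|W(v_1)-W(v_2)\|_{Y^1}\le\frac{7\sqrt2}{3}\|\gamma\|_X\le4\|\gamma\|_X .
\end{equation}

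Now let $w$ be any bounded solution of \eqref{www}. By \eqref{ortho} the nonlinear term drops out of the derivation of \eqref{energy}, so \eqref{linY} holds with $g=f$:
\begin{equation}\label{apriori}
\|w\|_Y^2\le G^2/\mu+2\sup\|v\|^2\le K^2 .
\end{equation}
If $\tilde w$ is another bounded solution, then $w-\tilde w=S(B(\tilde w,\tilde w)-B(w,w),0)$. Hence \eqref{linY}, \eqref{apriori} and Lemma \ref{bilinear} give $\|w-\tilde w\|_Y\le\frac27\|w-\tilde w\|_Y$, and $w=\tilde w$.

Parts (i) and (ii) of Theorem \ref{W} follow from \eqref{key}, \eqref{apriori} and \eqref{embed}. This is all that the proof of Theorem \ref{MainThm} uses.

\subsection{Bounds for $|Aw'|$ and $|A^{3/2}w|$}
The embeddings $H^1\subset L^4$ and $H^2\subset L^\infty$ give $\|B(u,w)\|\le c|Au||Aw|$. By \eqref{embed} it follows that
\[
[A^{1/2}B(u,w)']\le c\sqrt\mu\,\|u\|_{Y^1}\|w\|_{Y^1},\qquad u,w\in Y^1 .
\]
For $w=W(v)$ we have $w'=Tg$ with $g=\mu\cP(v'+w'-Jw')-B(w,w)'$. Since $T$ commutes with $A^{1/2}$, the last bound, \eqref{J2} and $h\sqrt\mu\le c$ show that $A^{1/2}w'\in Y$ and
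\[
\sup|Aw'|\le\|A^{1/2}w'\|_Y\le[A^{1/2}g]\le c\sqrt\mu\,\big(\|v\|_X+K\|w\|_{Y^1}\big)\le c\sqrt\mu\,K^2 .
\]
The same argument applies to $\delta$, with $\gamma$ in place of $v$ and $B(\delta,W(v_1))+B(W(v_2),\delta)$ in place of $B(w,w)$. By \eqref{key} it gives $\sup|A\delta'|\le c\sqrt\mu\,K\|\gamma\|_X$. If $f\in V$, then \eqref{www}, \eqref{J2} and part (i) yield
\[
|A^{3/2}w|\le\|f\|+\|w'\|+c|Aw|^2+\mu\big(\|Jw\|+\|v\|\big)\le\|f\|+c\mu K^2 .
\]
This proves part (iii). \qed

\section{Proof of Proposition \ref{Att}}\label{ProofAtt}

We use the operator $T$ and Lemma \ref{bilinear} with the auxiliary values $K=2G$ and $\mu=400G^4$. They satisfy \eqref{mucond}, because $2+\log(801G^4)\le10G^2$ for $G\ge1$.

Let $u$ be a trajectory on $\cA$. It solves \eqref{www} with $I$ in place of $J$ and $v=u$, and $\sup\|u\|\le G$. As in \eqref{apriori}, $\|u\|_Y^2\le G^2/\mu+2G^2\le K^2$. By the regularity recalled in section \ref{Setting}, $u'$ and $u''$ belong to $Y$. Differentiating \eqref{NSE} once and twice, we find
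\begin{align*}
u'&=T\big(\mu u'-B(u,u')-B(u',u)\big),\\
u''&=T\big(\mu u''-B(u,u'')-B(u'',u)-2B(u',u')\big).
\end{align*}
Hence, by Lemma \ref{bilinear},
\[
\frac57\|u'\|_Y\le\mu[u'],\qquad\frac57\|u''\|_Y\le\mu[u'']+\frac{2}{7K}\|u'\|_Y^2 .
\]
Equation \eqref{NSE} gives $[u']\le[f]+[Au]+[B(u,u)]\le cG$, so $\|u'\|_Y\le c\mu G$. Its derivative gives $[u'']\le[Au']+\frac27\|u'\|_Y\le c\mu G$, so $\|u''\|_Y\le c\mu^2G$. The first inequality in \eqref{embed}, applied to $u$ and to $u'$, now shows that
\[
\sup|Au|\le c\mu^{1/2}G\le cG^3,\qquad\sup|Au'|\le c\mu^{3/2}G\le cG^7 .
\]
For the given interpolant $J$, \eqref{J2}, the Poincar\'e inequality and $h\le c$ give $\|J\phi\|\le c|A\phi|$ on $D(A)$. Therefore $Ju\in X$ and $\|Ju\|_X\le c^*G^7$. \qed

\end{document}
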